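\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{\textsc{Theorem}}[section]
\newtheorem{lem}{\textsc{Lemma}}[section]
\newtheorem{prop}{\textsc{Proposition}}[section]
\theoremstyle{remark}
\newtheorem{rmq}{\textsf{Remark}}
\newtheorem{exam}{\textsf{Example}}[section]

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ou}{\overline u}
\newcommand{\oy}{\overline y}
\numberwithin{equation}{section}

\title{A short proof of the local controllability to the trajectories\\ of the Fokker--Planck equation with a localized drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
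Duprez and Lissy proved that a localized drift controls the Fokker--Planck equation locally to any regular nonzero trajectory, and that a rank condition allows one to use fewer controls than space dimensions. We give a short proof of their theorem, under the same hypotheses. When the flux is taken as the control, the problem becomes exactly linear. We then show that a smooth localized source can be replaced by such a flux as soon as its space-time integral vanishes. This single scalar constraint is met by combining the usual observability inequality with unique continuation. No new Carleman estimate, weighted space, bound on the cost in small time or inverse mapping theorem is needed.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Fix a time $T>0$ and a bounded connected open set $\Omega\subset\R^d$, $d\geqslant1$, with smooth boundary. Write $Q_T:=(0,T)\times\Omega$ and $\Sigma_T:=(0,T)\times\partial\Omega$. We study the Fokker--Planck equation
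\begin{equation}\label{FP}
\left\{\begin{array}{ll}
\partial_ty=\Delta y+\Div(uy)&\mbox{in }Q_T,\\
y=0&\mbox{on }\Sigma_T,\\
y(0,\cdot)=y^0&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
in which the control is the drift $u\in L^\infty(Q_T)^d$. Each such drift and each $y^0\in L^2(\Omega)$ determine a unique solution $y$ in
\[
W(0,T):=L^2((0,T),H^1_0(\Omega))\cap H^1((0,T),H^{-1}(\Omega))\hookrightarrow C^0([0,T],L^2(\Omega)),
\]
and the pair $(y,u)$ is called a trajectory.

For drifts acting everywhere, the controllability of the Fokker--Planck equation was studied in \cite{Bl} on the whole space, in \cite{Po} on the torus and in \cite{EKB} on an interval. Controls depending only on time are considered in \cite{ACU}. The case of a drift that can be modified only in a small open set, and only in some directions, is due to Duprez and Lissy \cite{DL}. Their proof is the only one that we know of. It starts from a Carleman estimate with non-homogeneous Neumann data \cite{FGGP}, and derives a new one, which bounds derivatives of arbitrarily high order by a local norm of the gradient. Some components of this gradient are then eliminated, and regular controls are built by penalization. The nonlinear problem is finally solved by the source term method of \cite{LTT} and an inverse mapping theorem in weighted spaces.

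Our aim is to reach the same theorem by a much shorter route. The main observation is that, under the rank condition of \cite{DL}, the only difference between a localized flux and an arbitrary localized source is the total mass that the source creates. The proof has four steps.
\begin{enumerate}
\item The linear equation can be driven to zero by a localized source \emph{of integral zero}.
\item A smooth localized source of integral zero can be replaced by a flux in the allowed directions.
\item A space-time cut-off makes the source smooth and preserves its integral.
\item Dividing the flux by the state gives the drift.
\end{enumerate}
The only controllability result that we use is the observability inequality of Fursikov and Imanuvilov \cite{FI} for an ordinary additive control.

Each step has antecedents. Null controls subject to finitely many linear constraints were studied by Nakoulima \cite{Na}, and Step 1 is an elementary argument of compactness--uniqueness type (see \cite{Ol} for a general account in the autonomous case). Step 2 belongs to the method of fictitious controls and algebraic solvability \cite{Co,CL}, which goes back to \cite[Section 2.3.8]{Gr}. The two commutator identities used there are the transposes of those of \cite[Section 2.2]{DL}, and we combine them with the Poincar\'e lemma for compact supports. Step 3 is a variant of the cut-off construction of regular controls in \cite{BGP}. As for Step 4, drifts obtained by dividing by the state appear in \cite{EKB}, and the same change of unknowns is used in the opposite direction in \cite[Section 4]{DL}, to obtain a counterexample.

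The theorems are stated in Section \ref{s:main}. Steps 1, 2 and 3 are carried out in Sections \ref{s:mean}, \ref{s:alg} and \ref{s:reg}, and Step 4 in Section \ref{s:nl}. Section \ref{s:ext}, which is not needed for the theorems, explains how their hypotheses can be relaxed.

\subsection{Main results}\label{s:main}

Throughout, $\omega$ is a nonempty open subset of $\Omega$, and $(\oy,\ou)$ is a trajectory of \eqref{FP} such that
\begin{equation}\label{hyp}
\oy^0:=\oy(0,\cdot)\neq0\quad\mbox{and}\quad(\oy,\ou)\mbox{ is of class }C^\infty\mbox{ in the open set }Q_T.
\end{equation}

\subsubsection{Controls with $d$ components}

When every component of the drift can be modified in $\omega$, no further assumption is required.

\begin{theo}[Duprez--Lissy \cite{DL}]\label{th1}
Assume \eqref{hyp}. Given $\varepsilon>0$, one can find $\eta>0$ with the following property. Whenever $\|y^0-\oy^0\|_{L^2(\Omega)}\leqslant\eta$, there is $v\in L^\infty(Q_T)^d$ such that the solution $y$ of \eqref{FP} with $u=\ou+v$ satisfies
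\begin{equation}\label{concl}
y(T)=\oy(T),\qquad\Supp(v)\subset(0,T)\times\omega,\qquad\|v\|_{L^\infty(Q_T)}\leqslant\varepsilon,\qquad\|y-\oy\|_{W(0,T)}\leqslant\varepsilon.
\end{equation}
\end{theo}

\subsubsection{Controls acting through a matrix}

Let $B$ be a real $d\times m$ matrix, $m\geqslant1$, with columns $b_1,\dots,b_m$. Set $D_j:=b_j\cdot\nabla$ and $D^\alpha:=D_1^{\alpha_1}\cdots D_m^{\alpha_m}$ for $\alpha\in\mathbb N^m$. These operators act on vector fields componentwise. Consider the family of time-dependent vector fields
\[
M(\ou):=\{b_1,\dots,b_m\}\cup\{D^\alpha\ou:\ \alpha\in\mathbb N^m,\ \alpha\neq0\}.
\]

\begin{theo}[Duprez--Lissy \cite{DL}]\label{th2}
Assume \eqref{hyp}, and suppose that
\begin{equation}\label{rank}
\rank M(\ou)(t_0,x_0)=d\quad\mbox{for some }(t_0,x_0)\in(0,T)\times\omega.
\end{equation}
Given $\varepsilon>0$, one can find $\eta>0$ with the following property. Whenever $\|y^0-\oy^0\|_{L^2(\Omega)}\leqslant\eta$, there is $v\in L^\infty(Q_T)^m$ such that the solution $y$ of \eqref{FP} with $u=\ou+Bv$ satisfies \eqref{concl}.
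\end{theo}

\begin{rmq}\leavevmode
\begin{itemize}
\item Theorem \ref{th1} is the case $B=I_d$ of Theorem \ref{th2}, so it is enough to prove the latter.
\item We do not recover the Carleman estimate of \cite{DL}, nor the bound given there for the cost of the linear control in small time. Neither is part of the statements above.
\end{itemize}
\end{rmq}

\section{Null controllability of the linear system}\label{s:lin}

Introduce the operator $L$ and its formal adjoint,
\[
Lz:=\partial_tz-\Delta z-\Div(\ou z),\qquad L^*\psi:=-\partial_t\psi-\Delta\psi+\ou\cdot\nabla\psi,
\]
and note that $L^*1=0$. If $u=\ou+Bv$, then in the unknowns $z:=y-\oy$ and $w:=vy$ our control problem reads, without any approximation,
\begin{equation}\label{lin}
z\in W(0,T),\qquad Lz=\Div(Bw),\qquad z(0)=z^0,\qquad z(T)=0,
\end{equation}
where $z^0=y^0-\oy^0$. In this section we solve \eqref{lin} for an arbitrary $z^0\in L^2(\Omega)$.

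By a \emph{box} we mean a product of $d+1$ nonempty open intervals whose closure is contained in $Q_T$. For a box $U$, we write $\D(U):=C_c^\infty(U)$, and extend its elements by zero. We also set
\[
\mathcal S:=\{\psi\in W(0,T):\ L^*\psi=0\}.
\]
Besides the well-posedness in $W$ of the forward problem for $L$ and of the backward problem for $L^*$, we use four classical facts. Below, $O$ is any nonempty open subset of $\Omega$, and $P$ is $L$ or $L^*$.

\begin{itemize}
\item[(A)] \emph{Observability} (\cite[Chapter I]{FI}; see also \cite[Section 1]{FG}). For $0\leqslant\tau<\tau'\leqslant T$, there is $C>0$ such that
\[
\|\psi(\tau)\|_{L^2(\Omega)}\leqslant C\|\psi\|_{L^2((\tau,\tau')\times O)}\quad\mbox{for all }\psi\in\mathcal S.
\]
This is the usual consequence of the Carleman estimate for the Dirichlet heat operator, which absorbs any first-order term with bounded coefficients.

\item[(B)] \emph{Interior regularity} (\cite[Chapter III]{LSU}). A weak solution of $P\varphi=0$ in an open subset of $Q_T$ is of class $C^\infty$ in that subset.

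\item[(C)] \emph{Unique continuation} (\cite{Mi,SS}). Let $I\subset(0,T)$ be an open interval. A smooth solution of $P\varphi=0$ in $I\times\Omega$ that vanishes in $I\times O$ vanishes in $I\times\Omega$. This is an interior result, which involves no boundary condition.

\item[(D)] \emph{Backward uniqueness} (\cite{BT,Gh}). If $z\in W(0,T)$, $Lz=0$ and $z(\tau)=0$ for some $\tau\in(0,T]$, then $z(0)=0$. This is the backward uniqueness theorem for the inequality $\|z'+Az\|\leqslant C\|A^{1/2}z\|$, with $A$ positive and self-adjoint in a Hilbert space. It is applied to $A=-\Delta$ in $H^{-1}(\Omega)$, with domain $H^1_0(\Omega)$, and the inequality reads $\|\Div(\ou z)\|_{H^{-1}}\leqslant C\|z\|_{L^2}$.
\end{itemize}

\subsection{Sources of integral zero}\label{s:mean}

\begin{lem}\label{l:mean}
Let $U$ be a box and $z^0\in L^2(\Omega)$. There exist $\tilde z\in W(0,T)$ and $h\in L^2(Q_T)$, with $h$ compactly supported in $U$, such that
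\[
L\tilde z=h,\qquad\tilde z(0)=z^0,\qquad\tilde z(T)=0,\qquad\iint_{Q_T}h=0.
\]
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{l:mean}}]
Take a box $V=(t_1,t_2)\times O$ with $\overline V\subset U$, and a time $\tau\in(t_1,t_2)$. The energy estimate on $(0,\tau)$ and (A) on $(\tau,t_2)$ give
\begin{equation}\label{obs}
\|\psi(0)\|_{L^2(\Omega)}+\|\psi\|_{W(0,\tau)}\leqslant C\|\psi\|_{L^2(V)}\quad\mbox{for all }\psi\in\mathcal S.
\end{equation}
Let $H$ be the closure of $\{\psi|_V:\psi\in\mathcal S\}$ in $L^2(V)$.

We claim that the constant function $1$ does not belong to $H$. Suppose that $\psi_n\in\mathcal S$ and $\psi_n\to1$ in $L^2(V)$. By \eqref{obs}, $(\psi_n)$ is a Cauchy sequence in $W(0,\tau)$. Its limit $\psi$ satisfies $L^*(\psi-1)=0$ in $(0,\tau)\times\Omega$ and $\psi-1=0$ in $(t_1,\tau)\times O$. By (B) and (C), $\psi=1$ in $(t_1,\tau)\times\Omega$. This is impossible, since $\psi(t)\in H^1_0(\Omega)$ for almost every $t$.

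Consequently, there is $k\in L^2(V)$, orthogonal to $H$, with $\iint_Vk=1$. By \eqref{obs} and the Riesz theorem, there is also $g\in H$ such that
\[
\iint_Vg\psi=-\int_\Omega z^0\psi(0)\quad\mbox{for all }\psi\in\mathcal S.
\]
Define $h:=g-\left(\iint_Vg\right)k$ in $V$ and $h:=0$ elsewhere. Then $h$ has integral zero. Let $\tilde z\in W(0,T)$ solve $L\tilde z=h$, $\tilde z(0)=z^0$. For every $\psi\in\mathcal S$,
\[
\int_\Omega\tilde z(T)\psi(T)=\int_\Omega z^0\psi(0)+\iint_Vh\psi=0.
\]
Since $\psi(T)$ is arbitrary in $L^2(\Omega)$, we get $\tilde z(T)=0$.
\end{proof}

\subsection{Algebraic solvability}\label{s:alg}

From now on, we consider boxes $U$ with the following property:
\begin{equation}\label{frame}
\mbox{there are }X_1,\dots,X_d\in M(\ou)\mbox{ that form a basis of }\R^d\mbox{ at every point of }U.
\end{equation}

\begin{lem}\label{l:alg}
Let $U$ be a box satisfying \eqref{frame}. Every $f\in\D(U)$ of integral zero belongs to the vector space
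\[
\mathcal R:=\{La+\Div(Bw):\ a\in\D(U),\ w\in\D(U)^m\}.
\]
\end{lem}

\begin{proof}[\textbf{Proof of Lemma \ref{l:alg}}]
Since $\Div(Bw)=\sum_jD_jw_j$, the space $\mathcal R$ contains $Lg$ and $D_jg$ for every $g\in\D(U)$. Call a smooth field $X:U\to\R^d$ \emph{admissible} if $\Div(gX)\in\mathcal R$ for every $g\in\D(U)$. Each $b_j$ is admissible, as $\Div(gb_j)=D_jg$. Because $D_j$ has constant coefficients, the Leibniz rule gives
\begin{align*}
\Div(g\,D_j\ou)&=L(D_jg)-D_j(Lg),\\
\Div(g\,D_jX)&=D_j\Div(gX)-\Div((D_jg)X).
\end{align*}
By the first identity, $D_j\ou$ is admissible. By the second, $D_jX$ is admissible whenever $X$ is. Hence all the fields of $M(\ou)$ are admissible.

By \eqref{frame}, any $F\in\D(U)^d$ can be written $F=\sum_ig_iX_i$ with $g_i\in\D(U)$, so that $\Div F\in\mathcal R$. For $g\in\D(U)$, we then also have
\[
\partial_tg=Lg+\Div(\nabla g+\ou g)\in\mathcal R.
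\]
Thus $\mathcal R$ contains every first derivative, in time or in space, of every element of $\D(U)$.

We finish with the usual proof of the Poincar\'e lemma. Write $(t,x)=(s_0,\dots,s_d)$ and $U=I_0\times\dots\times I_d$. Choose $\rho_i\in C_c^\infty(I_i)$ of integral $1$, and define $\Pi_i:\D(U)\to\D(U)$ by $\Pi_ig:=\rho_i(s_i)\int_{I_i}g\,ds_i$. The function $g-\Pi_ig$ has integral zero in the variable $s_i$. It is therefore the $s_i$-derivative of an element of $\D(U)$, and so belongs to $\mathcal R$. Applying this for $i=0,\dots,d$ in turn, we find that, modulo $\mathcal R$,
\[
f\equiv\Pi_d\cdots\Pi_0f=\Big(\iint_Uf\Big)\rho_0(s_0)\cdots\rho_d(s_d)=0.\qedhere
\]
\end{proof}

\subsection{Regular controls}\label{s:reg}

\begin{prop}\label{p:lin}
Let $U$ be a box satisfying \eqref{frame}. For every $z^0\in L^2(\Omega)$, problem \eqref{lin} has a solution $(z,w)$ with $z\in C^\infty(Q_T)$ and $w\in\D(U)^m$.
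\end{prop}

\begin{proof}[\textbf{Proof of Proposition \ref{p:lin}}]
Take $\tilde z$ and $h$ from Lemma \ref{l:mean}, and $\chi\in\D(U)$ equal to $1$ in a neighbourhood of $\Supp(h)$. By (B), $\tilde z$ is smooth in $Q_T\setminus\Supp(h)$, so $(1-\chi)\tilde z$ is smooth in $Q_T$. Therefore
\[
f:=L\big((1-\chi)\tilde z\big)=h-L(\chi\tilde z)
\]
belongs to $\D(U)$: the first expression is smooth, and the second has compact support in $U$. Testing the second against the constant $1$, we obtain
\[
\iint_Uf=\iint_Uh-\iint_U\chi\tilde z\,L^*1=0.
\]
By Lemma \ref{l:alg}, $f=La+\Div(Bw)$ with $a\in\D(U)$ and $w\in\D(U)^m$. The function
\[
z:=(1-\chi)\tilde z-a
\]
belongs to $W(0,T)\cap C^\infty(Q_T)$ and satisfies $Lz=\Div(Bw)$. It coincides with $\tilde z$ outside $U$, hence $z(0)=z^0$ and $z(T)=0$.
\end{proof}

\section{Controllability to the trajectories}\label{s:nl}

It remains to recover $v$ from $w=vy$. For this, we place the control in a region where $\oy$ does not vanish.

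\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
By \eqref{rank} and the continuity of the determinant, \eqref{frame} holds on some box $I\times O\subset(0,T)\times\omega$ containing $(t_0,x_0)$. The function $\oy$ is not identically zero on this box. Otherwise it would vanish in $I\times\Omega$ by (C), and (D) would give $\oy^0=0$. Hence there are a box $U$, with $\overline U\subset I\times O$, and a number $\delta>0$ such that
\[
|\oy|\geqslant2\delta\quad\mbox{in }U.
\]
This box still satisfies \eqref{frame}.

Let $E$ be the space of pairs $(z,w)\in W(0,T)\times L^\infty(Q_T)^m$ such that
\[
z|_U\in L^\infty(U),\qquad w=0\mbox{ outside }U,\qquad Lz=\Div(Bw),\qquad z(T)=0.
\]
It is a Banach space for the norm
\[
\|(z,w)\|_E:=\|z\|_{W(0,T)}+\|z\|_{L^\infty(U)}+\|w\|_{L^\infty(Q_T)}.
\]
The linear map $(z,w)\mapsto z(0)$ is continuous from $E$ to $L^2(\Omega)$. It is onto by Proposition \ref{p:lin}, since $\overline U$ is a compact subset of $Q_T$. By Banach's open mapping theorem, there is $K>0$ such that every $z^0\in L^2(\Omega)$ has a preimage of norm at most $K\|z^0\|_{L^2(\Omega)}$.

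Set $\eta:=\min(\delta,\varepsilon,\varepsilon\delta)/K$, and let $\|y^0-\oy^0\|_{L^2(\Omega)}\leqslant\eta$. Choose $(z,w)\in E$ with $z(0)=y^0-\oy^0$ and $\|(z,w)\|_E\leqslant K\eta$. Then $y:=\oy+z$ satisfies $|y|\geqslant\delta$ almost everywhere in $U$, and we may define
\[
v:=\frac wy\ \mbox{ in }U,\qquad v:=0\ \mbox{ elsewhere}.
\]
We have $vy=w$ in $Q_T$, so that
\[
Ly=Lz=\Div(Bw)=\Div((Bv)y),\qquad y(0)=y^0.
\]
In other words, $y$ is the solution of \eqref{FP} with $u=\ou+Bv$. Finally, $y(T)=\oy(T)$, the support of $v$ is contained in $\overline U\subset(0,T)\times\omega$, and
\[
\|v\|_{L^\infty(Q_T)}\leqslant\frac{K\eta}{\delta}\leqslant\varepsilon,\qquad\|y-\oy\|_{W(0,T)}\leqslant K\eta\leqslant\varepsilon.\qedhere
\]
\end{proof}

\section{Weaker assumptions on the trajectory}\label{s:ext}

\begin{rmq}
It is pointed out in \cite{DL} that finite regularity on an open subset of the control region is sufficient. Our proof also covers this situation. Suppose that $\ou\in L^\infty(Q_T)^d$ is only of class $C^r$ near $(t_0,x_0)$, where $r$ is large enough in terms of $d$ and of the order of the derivatives needed in \eqref{rank}. Three changes are required.
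\begin{itemize}
\item In Lemma \ref{l:mean}, we have $\partial_t\psi+\Delta\psi=\ou\cdot\nabla\psi\in L^2$, so $\partial_t\psi$ and $\nabla^2\psi$ are locally square integrable. Unique continuation holds in this class for bounded lower-order coefficients \cite{SS}, and applies to $\psi-1$.
\item In Section \ref{s:nl}, (C) is replaced by the observability inequality for $L$, namely $\|\oy(\tau')\|_{L^2(\Omega)}\leqslant C\|\oy\|_{L^2((\tau,\tau')\times O)}$, which holds for bounded $\ou$ \cite{DFGZ}.
\item Solutions of $Lz=0$ near $(t_0,x_0)$ are now of class $C^k$, with $k$ as large as we wish if $r$ is large. Lemma \ref{l:alg} differentiates $f$ and $\ou$ a fixed finite number of times, so it gives $a$ and $w$ of class $C^2$ with compact support in $U$. The pair $(z,w)$ thus still belongs to $E$.
\end{itemize}
\end{rmq}

\begin{rmq}\label{r:lie}
The admissible fields of Lemma \ref{l:alg} are stable under the Lie bracket $[X,Y]:=(X\cdot\nabla)Y-(Y\cdot\nabla)X$, because
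\[
\Div(g[X,Y])=\Div\big(\Div(gY)\,X\big)-\Div\big(\Div(gX)\,Y\big).
\]
Theorem \ref{th2} therefore remains true, with the same proof, if $M(\ou)$ is replaced in \eqref{rank} by the Lie algebra that it generates.
\end{rmq}

\begin{exam}
Take $d=4$, $m=1$, $B=e_1$ and $\ou=(0,\,x_1,\,x_1^2/2,\,x_1^2x_2/2)$. The nonzero fields of $M(\ou)$ are $e_1$, $X=(0,1,x_1,x_1x_2)$ and $Y=(0,0,1,x_2)$, so \eqref{rank} fails at every point. However, $[X,Y]=e_4$. By Remark \ref{r:lie}, the conclusion of Theorem \ref{th2} holds for every $\omega$ and every $\oy^0\neq0$.
\end{exam}

\end{document}
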